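\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cC}{\mathcal{C}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[A polynomial Bogolyubov lemma for algebraic sets]{A polynomial Bogolyubov lemma for algebraic sets in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected solvable linear algebraic group over an algebraically closed field of any characteristic. We prove that for every irreducible closed set $X \subset G$ with $\dim X^2 \leq \dim X + d$ there is a closed subgroup $H$ with
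\begin{equation*}
H \subset X^2X^{-2} \textrm{ and } \dim H \geq \dim X - d.
\end{equation*}
It follows that the polynomial Bogolyubov conjecture holds, with the optimal exponent $1$, for the $\F_q$-points of any fixed variety as $\F_q$ runs over the extensions of a suitable finite field.
\end{abstract}

\maketitle

\setcounter{section}{1}

Suppose that $p$ is a prime and $A$ is a finite non-empty subset of a vector space over $\F_p$ with $|A+A| \leq K|A|$. Such a set need not contain any large subspace, but one expects a few additions to fill in the holes. The polynomial Bogolyubov conjecture makes this precise: for some fixed $l$ the set $lA-lA$ should contain a subspace of size at least $(2K)^{-O_p(1)}|A|$. The benchmark is the following theorem of Sanders.
\begin{theorem}[{\cite{San12}}]
Suppose that $A$ is a finite non-empty subset of a vector space over $\F_p$ and $|A+A| \leq K|A|$. Then $2A-2A$ contains a subspace of size at least $\exp(-O_p(\log^4 2K))|A|$.
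\end{theorem}
The power of the logarithm can be lowered. For dense sets, and a bounded number of summands, Polcyn, Reiher and Schoen \cite{PRS} obtain the power $2$, and Ko{\'s}ciuszko \cite{Kos} obtains $1+\eta$ with a number of summands depending on $\eta$. The proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{GGMT} gives a subspace of polynomial size, but only in a sumset whose length grows with $K$. The conjecture itself is open, and Hosseini, Kelley and Lovett \cite{HKL} have identified a barrier to proving it by almost periodicity.

Algebraic sets are a natural place to look for a counterexample. Let $X$ be an irreducible affine variety over a finite field with $\dim (X+X) = \dim X + d$, where $d \geq 1$, and let $A$ be its set of $\F_q$-points. Then $K$ is about $q^d$, which is a fixed power of $|A|$, so any bound with a power of $\log K$ greater than $1$ in the exponent is vacuous for large $q$. What the conjecture asks for here is a subgroup of dimension $\dim X - O(d)$, with an implied constant and a number of summands that do not depend on $X$.

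For vector spaces in characteristic zero there is a classical route to such a subgroup. By Terracini's lemma the tangent space to $X+X$ at a general point $x+y$ is $T_xX+T_yX$, and by biduality the locus along which a general tangent space stays constant is linear. Both tools fail in characteristic $p$ (see \cite{Kle}), which is where the conjecture lives. For instance, all the tangent lines to the curve $X=\{(t,t^{p(p+1)})\}$ are parallel although $X+X$ is dense in the plane, and the curve $\{(t,t^p)\}$ is a group containing no line.

We shall give an argument which makes no use of tangent spaces, and which works equally well in solvable groups. Throughout, varieties are identified with their points over an algebraically closed field, the topology is the Zariski topology, and the dimension of a set is that of its closure. We write $X^2$ for the product set $\{xx' : x,x' \in X\}$ and $X^{-2}$ for its set of inverses.
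\begin{theorem}\label{thm.main}
Suppose that $G$ is a connected solvable linear algebraic group over an algebraically closed field, and $X \subset G$ is an irreducible closed set with $\dim X^2 \leq \dim X + d$. Then there is a connected closed subgroup $H$ such that
\begin{equation*}
H \subset X^2X^{-2} \textrm{ and } \dim H \geq \dim X - d,
\end{equation*}
and a connected closed subgroup $H'$ such that
\begin{equation*}
\dim H' = \dim X \textrm{ and } \dim H'X \leq \dim X + d.
\end{equation*}
\end{theorem}
The second assertion says that $X$ is covered by a family of cosets of $H'$ with at most $d$ parameters, and so is the analogue of Marton's conjecture with exponent $1$.

Counting points turns the geometry into a statement about finite sets. We write $\Ga^n$ for affine $n$-space under addition.
\begin{theorem}\label{thm.finite}
Suppose that $G \subset \GL_m(\overline{\F}_p)$ is a connected solvable closed subgroup and $X \subset G$ is a non-empty closed set. Then there is a power $q_0$ of $p$ such that the following hold whenever $q$ is a power of $q_0$, $A:=X(\F_q)$ and $K:=|A^2|/|A|$.
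\begin{enumerate}
\item If $G=\Ga^n$, written additively, then $4A-4A$ contains an $\F_p$-subspace of size $\Omega_X(|A|/K)$.
\item For any $G$ and any $k \in \N$ there is a set $S=S^{-1}$ containing the identity such that
\begin{equation*}
S^k \subset (A^2A^{-2})^3 \textrm{ and } |S| = \Omega_{X,k}(|A|/K).
\end{equation*}
\end{enumerate}
\end{theorem}
Part (1) is the polynomial Bogolyubov conjecture for these sets, in every characteristic including $2$. It falls short of the full conjecture: the sets are algebraic, the multiplicative constant depends on $X$, and $q$ is restricted to the powers of $q_0$. The exponent of $K$ and the number of summands, however, are absolute. Part (2) should be compared with the results for arbitrary sets in \cite{San10} and \cite{CS}, where the loss is super-polynomial in $K$.

Both theorems come from an analogue of a result of Kemperman \cite{Kem}. He showed that if $A$ and $B$ are finite subsets of a group then every element of $AB$ lies in a coset, contained in $AB$, of a subgroup of size at least $|A|+|B|-|AB|$. That statement is empty unless $|AB|<|A|+|B|$, but for varieties it remains true with dimension in place of size, and then it has content far beyond this range.
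\begin{proposition}\label{prop.cosets}
Suppose that $G$ is a connected solvable linear algebraic group over an algebraically closed field, $X,Y \subset G$ are irreducible closed sets, and $z \in XY$. Then there is a connected closed subgroup $H$ such that
\begin{equation*}
Hz \subset \overline{XY} \textrm{ and } \dim H \geq \dim X + \dim Y - \dim XY.
\end{equation*}
\end{proposition}
The freedom to prescribe $z$ is essential. A coset lying somewhere in $\overline{XY}$ might miss $XY$ altogether, whereas one through a general point lies almost entirely in $XY$.

The subgroups themselves are supplied by the next lemma, which needs no doubling hypothesis.
\begin{lemma}\label{lem.limit}
Suppose that $G$ is a connected solvable linear algebraic group over an algebraically closed field, and $F \subset G$ is an irreducible closed set. Then there is a connected closed subgroup $H$ with $\dim H = \dim F$ such that
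\begin{enumerate}
\item $H \subset \overline{F^{-1}F}$;
\item $\dim HY \leq \dim FY$ for every irreducible closed set $Y \subset G$.
\end{enumerate}
\end{lemma}
We deduce the theorems first. Two standard facts about a morphism $f$ from an irreducible variety $W$ will be used repeatedly: the image $f(W)$ contains a dense open subset of its closure, and every component of every non-empty fibre has dimension at least $\dim W - \dim f(W)$, with equality over a dense open subset of $\overline{f(W)}$.
\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $O \subset X^2$ be a dense open subset of $\overline{X^2}$ and pick $z \in O$. Proposition \ref{prop.cosets} gives a connected closed subgroup $H$ with $Hz \subset \overline{X^2}$ and
\begin{equation*}
\dim H \geq 2\dim X - \dim X^2 \geq \dim X - d.
\end{equation*}
The set $O':=H \cap Oz^{-1}$ is open in $H$ and contains $1_G$. Since $H$ is irreducible, $O'$ meets $hO'$ for every $h \in H$, and so
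\begin{equation*}
H = O'O'^{-1} \subset OO^{-1} \subset X^2X^{-2}.
\end{equation*}
For $H'$ apply Lemma \ref{lem.limit} with $F:=X$, and take $Y:=X$ in part (2).
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.finite}]
We use the Lang--Weil estimates \cite{LW}. A variety of dimension $r$ has $O(q^r)$ points over $\F_q$, with a constant depending only on the number of variables and the number and degrees of its equations; and if it is defined over $\F_q$ and irreducible over $\overline{\F}_p$ then it has $q^r+O(q^{r-1/2})$ of them. It follows that if $f$ is a fixed morphism from an irreducible variety $W$, then
\begin{equation}\label{eqn.image}
|f(W(\F_q))| = \Omega(q^{\dim f(W)})
\end{equation}
for all large $q$ such that $f$ and $W$ are defined over $\F_q$. Indeed, $\Omega(q^{\dim W})$ points of $W(\F_q)$ lie in fibres of dimension $\dim W - \dim f(W)$, and each such fibre contains $O(q^{\dim W - \dim f(W)})$ of them.

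Let $X_0$ be a component of $X$ of maximal dimension, and put $r:=\dim X_0$ and $s:=\dim X_0^2$. The previous proof, applied to $X_0$, gives a point $z$ and a connected closed subgroup $H$ with $\dim H \geq 2r-s$ such that $X_0^2 \cap Hz$ is dense in $Hz$. Some component $W$ of
\begin{equation*}
\{(x,y) \in X_0 \times X_0 : xy \in Hz\}
\end{equation*}
therefore has dense image in $Hz$ under multiplication. Choose $q_0$ so that $X$, $X_0$, $H$, $z$ and $W$ are all defined over $\F_{q_0}$, and so large that (\ref{eqn.image}) applies to multiplication on $X_0 \times X_0$ and on $W$ for every power $q$ of $q_0$.

For such $q$ write $V:=H(\F_q)$, which is a finite group. We have
\begin{equation*}
|A| = O(q^r), \quad |A^2| = \Omega(q^s), \quad |V| = O(q^{\dim H}) \quad \textrm{and} \quad |A^2 \cap Vz| = \Omega(q^{\dim H}).
\end{equation*}
Pick $z' \in A^2 \cap Vz$ and set $B:=V \cap A^2z'^{-1}$. Since $|A|/K = |A|^2/|A^2| = O(q^{2r-s})$, there is some $\beta>0$, independent of $q$, such that
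\begin{equation*}
|B| \geq \beta|V| \textrm{ and } |B| \geq \beta |A|/K.
\end{equation*}

If $G=\Ga^n$ then $V$ is a vector space over $\F_p$. Bogolyubov's lemma (see \cite[Chapter 4]{TV}) says that $2B-2B$ contains a subspace of codimension $O(\beta^{-2})$ in $V$. As $B \subset 2A-z'$ we have $2B-2B \subset 4A-4A$, which proves (1).

In general $|B^2| \leq |V| \leq \beta^{-1}|B|$. By \cite[Theorem 1.2]{San10}, if a finite non-empty subset $B$ of a group has $|B^2| \leq L|B|$ with $L \geq 2$, then there is a set $S=S^{-1}$ containing the identity with $S^k \subset B^2B^{-2}$ and $|S| \geq \exp(-L^{O(k)})|B|$. Each of $B$, $BB^{-1}$ and $B^{-1}$ is contained in $A^2A^{-2}$, so taking $L:=2\beta^{-1}$ proves (2).
\end{proof}

The idea behind the lemma is to slide $F$ along itself towards infinity until what can be seen from the identity no longer changes. The limits are taken in the Hilbert scheme, and we recall the properties we need from \cite{Gro} (see also \cite[Section I.1]{Kol}). The closed subschemes of a projective variety $P \subset \P^N$ with a given Hilbert polynomial are the points of a projective scheme $\mathcal{H}$, and they are the fibres of a closed subscheme of $\mathcal{H} \times P$ which is flat over $\mathcal{H}$. If an algebraic group acts linearly on $\P^N$ preserving $P$ then it acts on $\mathcal{H}$, and $\mathcal{H}$ embeds equivariantly in the projective space of a finite dimensional representation: one sends a subscheme to the Pl{\"u}cker point of the part of its ideal in a fixed large degree.
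\begin{proof}[Proof of Lemma \ref{lem.limit}]
Write $e:=\dim F$. Regard $G$ as a closed subgroup of some $\GL_m$, and the $m \times m$ matrices as an affine chart of $\P^{m^2}$. Left multiplication extends to a linear action of $G$ on $\P^{m^2}$, and $G$ is open in its closure $P$. Let $c_0$ be the point of the Hilbert scheme of $P$ given by the closure of $F$, and let $\cC$ be the closure of the orbit $Gc_0$. This is an irreducible projective variety on which $G$ acts, and $Gc_0$ is a dense open subset of it.

For $c \in \cC$ let $F_c$ be the set of points of $G$ lying on the subscheme $c$. It is closed in $G$ and may be empty, and we have
\begin{equation*}
F_{c_0}=F \textrm{ and } F_{gc}=gF_c \textrm{ for all } g \in G.
\end{equation*}
The set $U:=\{(c,x) : x \in F_c\}$ is open in the universal family over $\cC$, and with the induced scheme structure both $U$ and $U \times_{\cC} U$ are flat over $\cC$. Flat morphisms of finite type are open, so in each of these the part lying over $Gc_0$ is dense. This has two consequences.

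First, the part of $U$ over $Gc_0$ is the image of $G \times F$ under $(g,f) \mapsto (gc_0,gf)$. Hence $U$ is irreducible of dimension $\dim \cC + e$, and every component of every $F_c$ has dimension at least $e$. The dimension is exactly $e$ because the Hilbert polynomial of $c$ has degree $e$. Secondly, the morphism $(c,x,y) \mapsto x^{-1}y$ takes a dense subset of $U \times_{\cC} U$ into $F^{-1}F$, whence
\begin{equation}\label{eqn.diff}
F_c^{-1}F_c \subset \overline{F^{-1}F} \textrm{ for all } c \in \cC.
\end{equation}

Among all $c \in \cC$ for which $F_c$ is non-empty, fix one whose orbit has the least possible dimension. After translating we may assume that $1_G \in F_c$. Consider
\begin{equation*}
D:=\{c' \in \overline{Gc} : 1_G \in F_{c'}\},
\end{equation*}
which is closed in $\cC$ and hence projective. Every orbit in $\overline{Gc} \setminus Gc$ has smaller dimension than $Gc$, so by minimality $F_{c'}$ is empty for all $c'$ in such an orbit. Thus $D \subset Gc$.

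We claim that $D$ is finite. Embed $\cC$ equivariantly in the projective space of a representation and let $\Lambda$ be the linear span of $Gc$. If $\Lambda$ is a point there is nothing to prove. Otherwise, by the Lie--Kolchin theorem, $G$ preserves a hyperplane of $\Lambda$. The orbit $Gc$ is not contained in this hyperplane, and so by invariance does not meet it at all. A projective variety disjoint from a hyperplane is finite, and the claim follows.

If $x \in F_c$ then $1_G \in x^{-1}F_c=F_{x^{-1}c}$, that is $x^{-1}c \in D$. It follows that $F_c$ is covered by finitely many right cosets of $\Stab_G(c)$. On the other hand $\Stab_G(c)F_c=F_c$, so $F_c$ is a finite union of such cosets, and one of them is $\Stab_G(c)$ itself because $1_G \in F_c$. Let $H$ be the identity component of $\Stab_G(c)$. Then $H$ is irreducible, and is open and closed in $F_c$. In particular $\dim H = e$, and (1) follows from (\ref{eqn.diff}) since $H \subset F_c \subset F_c^{-1}F_c$.

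For (2) consider the morphism
\begin{equation*}
\psi: U \times Y \rightarrow \cC \times G; \quad (c',x,y) \mapsto (c',xy).
\end{equation*}
Its domain is irreducible of dimension $\dim \cC + e + \dim Y$. The part of its image over $Gc_0$ is dense in the whole image, and the part over $gc_0$ is $gFY$, so the image has dimension $\dim \cC + \dim FY$. Every component of every non-empty fibre of $\psi$ therefore has dimension at least
\begin{equation*}
e + \dim Y - \dim FY.
\end{equation*}
As $H$ is open and closed in $F_c$, each fibre of the multiplication map $H \times Y \rightarrow G$ is open and closed in a fibre of $\psi$, and so obeys the same lower bound when it is non-empty. Since $H \times Y$ is irreducible of dimension $e+\dim Y$, we conclude that $\dim HY \leq \dim FY$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prop.cosets}]
The fibre over $z$ of the multiplication map $X \times Y \rightarrow G$ is non-empty and isomorphic to $Y \cap X^{-1}z$. Let $F$ be a component of this last set, so that
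\begin{equation*}
\dim F \geq \dim X + \dim Y - \dim XY.
\end{equation*}
We have $zF^{-1} \subset X$ and $F \subset Y$, and hence
\begin{equation}\label{eqn.kk}
zF^{-1}F \subset XY.
\end{equation}
Lemma \ref{lem.limit} gives a connected closed subgroup $H_0 \subset \overline{F^{-1}F}$ with $\dim H_0 = \dim F$. Taking closures in (\ref{eqn.kk}) shows that $zH_0 \subset \overline{XY}$, and $H:=zH_0z^{-1}$ has the required properties.
\end{proof}

We close with some comments on the ingredients and on the limits of the argument. Intersecting one set with a translate of another, and then multiplying back into the original product set as in (\ref{eqn.kk}), is the device used by Katz and Koester in \cite{KK}. The idea that an unbounded set gives rise to a subgroup when viewed from one of its own distant points is due to Peterzil and Steinhorn \cite{PS} in the o-minimal setting, and was developed over algebraically closed fields by Kamensky, Starchenko and Ye \cite{KSY}. Lemma \ref{lem.limit} is a close relative of their results. By itself it only places a subgroup in the closure of a product set; it is (\ref{eqn.kk}) that carries the subgroup to a general point, and so into the product set itself.

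The bound $\dim X - d$ cannot be improved, even with more summands. Given $l \in \N$ let $\Gamma:=\{(t,t^2,\dots,t^{6l}) : t \in \overline{\F}_p\}$. Any $6l$ distinct non-zero points of $\Gamma$ are linearly independent. Each element of $l\Gamma-l\Gamma$ therefore has a unique expression as an $\F_p$-combination of at most $2l$ such points, and on any subgroup contained in $l\Gamma-l\Gamma$ this expression is additive. A $j$-dimensional space of functions contains a function which is non-zero in at least $j$ places, so such a subgroup has at most $p^{2l}$ elements. Now $X:=\Ga^b \times \Gamma \times \dots \times \Gamma$, with $d$ copies of $\Gamma$, has $\dim X = b+d$ and $\dim (X+X) = b+2d$, while every closed subgroup in $lX-lX$ has dimension at most $b$. The $\F_q$-points of the same variety show that the exponent of $K$ in Theorem \ref{thm.finite}(1) is optimal.

Solvability is used exactly once, to show that $D$ is finite, and we make no claim about other groups. The subgroup in Lemma \ref{lem.limit} records a way of going to infinity in $F$, and over a finite field $F$ need not have a rational point at infinity. This is why $q_0$ appears in Theorem \ref{thm.finite}, and we do not know whether the theorem holds over every finite field of definition of $X$.

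\end{document}
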